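\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=27mm,a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist[itemize,1]{label=\ensuremath{\diamond}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\re}{\mathrm e}
\newcommand{\ri}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jb}[1]{\langle#1\rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title[Phase dynamics and asymptotic stability of plane waves]{Phase Dynamics and Asymptotic Stability of Plane Waves in the Klein-Gordon Equation}
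\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the large-time behavior of localized perturbations of plane waves in the complex Klein-Gordon equation. In one space dimension, Bukieda, Gar\'enaux, and de Rijk proved orbital stability, locally in space, with a bound of order $t$ on the $L^2$-norm of the phase. Under the same hypotheses, we show that the phase is given for all times by an explicit d'Alembert formula, up to an error of order $t^{2/3}$. This exponent is optimal for generic nonlinearities. For integrable perturbations, the $H^1$-distance to the plane wave grows at most, and typically exactly, like $t^{1/2}$. In every dimension $d\geq3$, we prove that plane waves with real mass and defocusing nonlinearity are asymptotically stable: small, smooth, localized perturbations tend to zero uniformly in space and scatter.
\end{abstract}

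\maketitle

\section{Introduction}

We consider the complex Klein-Gordon equation
\begin{align}\label{e:KG}
u_{tt}-\Delta u+f\big(|u|^2\big)u=0,\qquad x\in\RR^d,\quad t\in\RR,\quad u(x,t)\in\mathbb C,
\end{align}
with $f\in C^2([0,\infty),\RR)$, near a plane wave
\begin{align}\label{e:wave}
u_*(x,t)=a\re^{\ri k\cdot x+\ri\omega t},\qquad a>0,\qquad \omega^2=|k|^2+f(a^2),\qquad (k,\omega)\neq(0,0).
\end{align}
The wave is said to have \emph{real mass} if $f(a^2)>0$. Throughout, we impose the spectral condition
\begin{align}\label{e:cond}
m:=a^2f'(a^2)>2\max\big\{0,-f(a^2)\big\}.
\end{align}
Nearby solutions are described in polar coordinates, for which we write
\begin{align}\label{e:polar}
u=u_*\re^{z},\qquad z=\rho+\ri\phi,\qquad U=(\rho,\rho_t,\nabla\rho,\phi_t,\nabla\phi).
\end{align}

For $d=1$, stability against localized perturbations was established by Bukieda, Gar\'enaux, and de Rijk~\cite{BGR}, who built on Zhidkov's treatment~\cite{Zh} of the nonlinear Schr\"odinger (NLS) equation. We recall the part of their main theorem on which we rely.

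\begin{theorem}[\cite{BGR}]\label{t:BGR}
Let $d=1$ and assume~\eqref{e:wave} and~\eqref{e:cond}. There are $C>0$ and $\delta\in(0,1)$ with the following property. Let $\theta_\infty\in C^1(\RR,\RR)$ with $\theta_\infty'\in H^1$ and $(w_0,v_0)\in H^2\times H^1$ satisfy
\[
E_0:=\norm{\theta_\infty'}_{L^2}+\norm{w_0}_{H^1}+\norm{v_0}_{L^2}\leq\delta.
\]
Then~\eqref{e:KG} has a unique solution $u\in\bigcap_{j=0}^2C^j([0,\infty),H^{2-j}_{\rm loc})$ with
\begin{align}\label{e:IC}
(u,u_t)|_{t=0}=a\re^{\ri k\cdot x+\ri\theta_\infty}(1,\ri\omega)+(w_0,v_0).
\end{align}
It has the form~\eqref{e:polar} with $\phi=\theta_\infty+\vartheta$ and $\rho,\vartheta\in C^1(\RR\times[0,\infty),\RR)$, and
\begin{align}\label{e:old}
\norm{U(t)}_{L^2}\leq CE_0,\qquad \norm{\vartheta(t)}_{L^2}\leq CE_0(1+t),\qquad t\geq0.
\end{align}
\end{theorem}

In the simulations of~\cite{BGR}, the phase forms an expanding plateau and $\norm{\vartheta(t)}_{L^2}$ grows like $t^{1/2}$. Its authors expect the linear bound in~\eqref{e:old} not to be sharp. They ask for the leading-order phase dynamics, and whether asymptotic stability holds in higher dimensions. Bukieda and de Rijk~\cite{BR} have since proved an analogue of Theorem~\ref{t:BGR} for cnoidal waves in the Korteweg-de Vries equation. Their phase bound is again linear in $t$, and they conjecture that it can be lowered to $CE_0(1+t)^{1/2}$.

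On finite time intervals, the phase of long-wave data is known to follow modulation equations; see~\cite{HLS} for the cubic Klein-Gordon equation and~\cite{BDS} for the Gross-Pitaevskii equation. Asymptotic stability of plane waves in the defocusing cubic NLS equation is due to Gustafson, Nakanishi, and Tsai, for $d\geq4$ in~\cite{GTN1} and for $d=3$ in~\cite{GTN2}. Guo, Hani, and Nakanishi~\cite{GHN} replaced the spatial weights of~\cite{GTN2} by angular regularity. In the relativistic setting, Dong, LeFloch, and Wyatt~\cite{DLW} proved stability of the static vacuum of the $U(1)$ Higgs model, using that Lorentz boosts commute with the linearization. This is no longer so at the wave~\eqref{e:wave}, for which we know of no earlier asymptotic stability result.

\subsection{Goal, challenges, and strategy}

We address both questions raised in~\cite{BGR}.

In one dimension no decay of $U$ is available. We use instead the local conservation of charge. Two combinations of the phase and a primitive of the charge density are transported at constant speeds, like the Riemann invariants of long-wave theory; compare~\cite{BDS}. The source terms are either second derivatives of $\rho$ or quadratic in $U$. The former are small at long wavelengths, and the latter are bounded in $L^1$ by~\eqref{e:old}. Short wavelengths are controlled directly by the bound on $\phi_x$.

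For $d\geq3$, a Lorentz boost turns a wave with real mass into one with $k=0$. The linearization then has two dispersion branches. One is acoustic, as for the NLS equation. The other is massive, and its slow long waves do not disperse fast enough for a direct Strichartz treatment of quadratic terms when $d=3$. We remove their self-interaction by an explicit normal form, in the spirit of Shatah~\cite{Sh}. The idea of pairing a normal form with spherically averaged Strichartz estimates is taken from~\cite{GLNW,GHN}. A second difficulty is that these estimates lose derivatives in our setting, while the polar system has derivative nonlinearities. We avoid the loss by combining local energy decay with weighted Sobolev inequalities, as Keel, Smith, and Sogge~\cite{KSS} did for wave equations. Dispersion provides a weight $\jb x^\nu$ with $\nu>\frac12$, which makes this argument global in time.

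\subsection{Main results}

First let $d=1$. By~\eqref{e:cond}, the equation $m(1-c^2)=2(k+c\omega)^2$ has two distinct real roots, the \emph{sound speeds}
\begin{align}\label{e:speeds}
c_\pm=\frac{-2k\omega\pm m\varsigma}{m+2\omega^2},\qquad \varsigma=\sqrt{1+\frac{2f(a^2)}{m}}.
\end{align}
With the initial excess charge density $q_0=a^{-2}\Imag(\bar uu_t)|_{t=0}-\omega$, we define
\begin{align}\label{e:Theta}
\Theta(x,t)=\frac{\theta_\infty(x-c_+t)+\theta_\infty(x-c_-t)}{2}+\frac1{2\varsigma}\int_{x-c_+t}^{x-c_-t}q_0(y)\dd y.
\end{align}
This function solves the linearized Whitham equation $(\partial_t+c_+\partial_x)(\partial_t+c_-\partial_x)\Theta=0$.

\begin{theorem}\label{t:phase}
In the setting of Theorem~\ref{t:BGR}, there is a constant $C>0$, independent of the data, such that the following statements hold.
\begin{itemize}
\item \emph{(Phase dynamics)} Set $\tau(t)=(1+t)^{1/3}+(E_0t)^{2/3}$. For all $t\geq0$,
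\begin{align}\label{e:phase}
\norm{\phi(t)-\Theta(t)}_{L^2}\leq CE_0\,\tau(t),\qquad \norm{\phi(t)-\Theta(t)}_{L^\infty}\leq CE_0\sqrt{\tau(t)}.
\end{align}
Moreover, $\norm{\vartheta(t)}_{L^2}=o(t)$ as $t\to\infty$.
\item \emph{(Integrable perturbations)} Suppose $\theta_\infty=0$ and $E_1:=E_0+\norm{w_0}_{L^1}+\norm{v_0}_{L^1}<\infty$. For all $t\geq0$,
\begin{align}\label{e:L1}
\norm{u(t)-u_*(t)}_{H^1}\leq CE_1\sqrt{1+t},\qquad \norm{\vartheta(t)}_{L^2}\leq CE_1\sqrt{1+t}+CE_0^{5/3}t^{2/3}.
\end{align}
\item \emph{(Expanding plateau)} For such data, set $I_t=[c_-t,c_+t]$ and $\vartheta_*=\frac1{2\varsigma}\int_\RR q_0$. For every $\eta>0$,
\begin{align}\label{e:plateau}
\limsup_{t\to\infty}\frac1t\,\big|\{x:|\vartheta(x,t)-\vartheta_*\mathbf 1_{I_t}(x)|>\eta\}\big|\leq\frac{CE_0^2}{\eta}.
\end{align}
If $CE_0^2\leq|\vartheta_*|\leq1$, then $\norm{\vartheta(t)}_{L^2}$ and $\norm{u(t)-u_*(t)}_{L^2}$ are at least $|\vartheta_*|\sqrt t/C$ for all large $t$.
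\end{itemize}
\end{theorem}

To leading order, $\vartheta_*$ is a nonzero linear functional of $(w_0,v_0)$. Thus, the last condition holds for all sufficiently small multiples of any perturbation outside a hyperplane. The next result shows that the exponents in the first item cannot be lowered.

\begin{proposition}\label{p:sharp}
In the setting of Theorem~\ref{t:BGR}, the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $\gamma\in(0,\frac16)$ there are smooth data with $\theta_\infty=0$ and arbitrarily small $E_0$ such that
\[
\liminf_{t\to\infty}t^{\gamma-1}\norm{\vartheta(t)}_{L^2}>0,\qquad \liminf_{t\to\infty}t^{\gamma-\frac12}\norm{\vartheta(t)}_{L^\infty}>0.
\]
\item If $3f'(a^2)+a^2f''(a^2)\neq0$, then for each $\delta'\in(0,\delta]$,
\[
\liminf_{T\to\infty}\ T^{-2/3}\sup_{E_0\leq\delta'}\ \sup_{0\leq t\leq T}\norm{\phi(t)-\Theta(t)}_{L^2}>0.
\]
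\end{enumerate}
\end{proposition}

In higher dimensions, the perturbed solution converges to the original plane wave, without any phase modulation.

\begin{theorem}\label{t:asymp}
Let $d\geq3$ and $\ell=9d+1$. Let $f$ be smooth on $(0,\infty)$, and let~\eqref{e:wave} satisfy $f(a^2)>0$ and $f'(a^2)>0$. There are $C,\delta>0$ such that, if
\[
E_*:=\norm{\jb x^\ell w_0}_{H^{\ell+1}}+\norm{\jb x^\ell v_0}_{H^{\ell}}\leq\delta,
\]
then~\eqref{e:KG} with data~\eqref{e:IC} and $\theta_\infty=0$ has a unique global solution $u\in C^2(\RR^{d+1})$. It has the form~\eqref{e:polar} and the following properties.
\begin{itemize}
\item \emph{(Uniform stability)} We have
\[
\sup_{t\in\RR}\norm{U(t)}_{L^2}+\norm{u-u_*}_{W^{1,\infty}(\RR^{d+1})}+\norm{u-u_*}_{L^8(\RR^{d+1})}\leq CE_*.
\]
\item \emph{(Asymptotic stability)} As $t\to\pm\infty$,
\[
\norm{u(t)-u_*(t)}_{W^{1,\infty}}+\norm{\partial_t(u-u_*)(t)}_{L^\infty}\to0.
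\]
\item \emph{(Scattering)} The linearized system, that is,~\eqref{e:sys} below with $F_1=F_2=0$, has a finite-energy solution whose associated vector $U^+$ satisfies $\norm{U(t)-U^+(t)}_{L^2}\to0$ as $t\to\infty$.
\end{itemize}
\end{theorem}

\subsection{Discussion and outlook}

By Proposition~\ref{p:sharp}(i), the exponent $1$ in~\eqref{e:old} cannot be lowered for the data of Theorem~\ref{t:BGR}, although each individual solution grows sublinearly. In particular, the Klein-Gordon analogue of the bound conjectured in~\cite{BR} fails without further localization. For integrable data, Theorem~\ref{t:phase} identifies the height and the edges of the plateau, and gives the exact rate $t^{1/2}$ for $u-u_*$. For $\vartheta$ itself, it gives the lower bound $t^{1/2}$, the matching upper bound for $t\leq E_0^{-4}$, and the upper bound $t^{2/3}$ afterwards. We do not prove that $\norm{\vartheta(t)}_{L^2}=O(t^{1/2})$ for all times, nor that $\vartheta$ is bounded.

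Among waves with real mass, Theorem~\ref{t:asymp} covers the whole range~\eqref{e:cond}. For the power laws $f(s)=1+s^j$, $j\in\mathbb N$, it applies to every plane wave. It does not cover $d=2$, or waves with $f(a^2)\leq0$, which have no rest frame. We have not optimized $\ell$.

\subsection{Organization}

In~\S\ref{s:coord} we derive the polar system and a representation of the phase. Sections~\ref{s:local}--\ref{s:nonlin} concern $d\geq3$ and contain the passage to the rest frame, the linear estimates, and the nonlinear estimates. Theorems~\ref{t:phase} and~\ref{t:asymp} are proved in~\S\ref{s:proof}, and Proposition~\ref{p:sharp} in~\S\ref{s:sharp}. Constants implicit in $\lesssim$ and $\simeq$ do not depend on the data, on time, or on dyadic parameters.

\section{Coordinate transformation and conservation laws}\label{s:coord}

Set $\Box=\partial_t^2-\Delta$, $D=\omega\partial_t-k\cdot\nabla$, and $Q(A,B)=A_tB_t-\nabla A\cdot\nabla B$. Under~\eqref{e:polar}, equation~\eqref{e:KG} becomes $\Box z+Q(z,z)+2\ri Dz+f(a^2\re^{2\rho})-f(a^2)=0$, that is,
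\begin{align}\label{e:sys}
\begin{split}
\Box\rho+2m\rho-2D\phi&=F_1:=Q(\phi,\phi)-Q(\rho,\rho)-g(\rho),\\
\Box\phi+2D\rho&=F_2:=-2Q(\rho,\phi),
\end{split}
\end{align}
where
\[
g(\rho)=f(a^2\re^{2\rho})-f(a^2)-2m\rho=g_2\rho^2+o(\rho^2),\qquad g_2=2m+2a^4f''(a^2).
\]
For arbitrary right-hand sides $F_1,F_2$, multiplication by $(D\rho,D\phi)$ gives
\begin{align}\label{e:energy}
\partial_t\Real\big(z_t\overline{Dz}\big)-\nabla\cdot\Real\big(\nabla z\,\overline{Dz}\big)+D\big(m\rho^2-\tfrac12Q(z,\bar z)\big)=F_1D\rho+F_2D\phi.
\end{align}
Both~\eqref{e:sys} and~\eqref{e:energy} keep their form under Lorentz transformations, if $(\omega,k)$ is transformed so that $\omega t+k\cdot x$ is preserved.

For the rest of this section, let $u$ be as in Theorem~\ref{t:BGR}. Set $\kappa_\pm=k+c_\pm\omega$ and
\begin{align}\label{e:N}
\cN_\pm=\mp\frac1{2\varsigma}\Big(\frac{\kappa_\pm}{m}F_1+\kappa_\pm\big(\re^{2\rho}-1-2\rho\big)+\big(\re^{2\rho}-1\big)(\phi_x+c_\pm\phi_t)\Big).
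\end{align}
Since $\norm{\rho(t)}_{L^\infty}\lesssim E_0$, we have $|\cN_\pm|\lesssim|U|^2$.

\begin{lemma}\label{l:rep}
The remainder $R=\phi-\Theta$ can be written as
\begin{align}\label{e:rep}
R=A+\partial_x^2B+W,\qquad W(x,t)=\sum_\pm\int_0^t\cN_\pm\big(x-c_\pm(t-s),s\big)\dd s,
\end{align}
where, for all $t\geq0$,
\[
\norm{R_x(t)}_{L^2}+\norm{A(t)}_{L^2}\lesssim E_0,\qquad \norm{B(t)}_{L^2}\lesssim E_0t,\qquad \norm{W(t)}_{L^1}\lesssim E_0^2t.
\]
\end{lemma}

\begin{proof}
The second equation in~\eqref{e:sys} is the conservation law $q_t=j_x$ for
\[
q=\re^{2\rho}(\omega+\phi_t)-\omega,\qquad j=\re^{2\rho}(k+\phi_x)-k.
\]
Here $q(0)=q_0$, so $\norm{q_0}_{L^2}\lesssim E_0$. Together with~\eqref{e:old} and~\eqref{e:Theta}, this bounds $R_x$. Choose $\psi\in C^1$ with $\psi_x=q$ and $\psi_t=j$. Dropping the subscripts of $c_\pm$ and $\kappa_\pm$, we have
\[
(\partial_t+c\partial_x)\psi=\phi_x+c\phi_t+2\kappa\rho+\kappa\big(\re^{2\rho}-1-2\rho\big)+\big(\re^{2\rho}-1\big)(\phi_x+c\phi_t).
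\]
Into the term $2\kappa\rho$ we insert $2m\rho=2D\phi-\Box\rho+F_1$. By~\eqref{e:speeds} and $m(1-c^2)=2\kappa^2$, the resulting linear coefficients of $\phi_t$ and $\phi_x$ are
\begin{align}\label{e:alg}
c+\frac{2\kappa\omega}m=\pm\varsigma,\qquad 1-\frac{2\kappa k}m=\pm c\varsigma.
\end{align}
Hence $\Phi_\pm=\frac12(\phi\mp\psi/\varsigma)$ satisfies
\[
(\partial_t+c_\pm\partial_x)\Phi_\pm=b_\pm\Box\rho+\cN_\pm,\qquad b_\pm=\pm\frac{\kappa_\pm}{2m\varsigma}.
\]
We write $\Box=(\partial_t+c\partial_x)(\partial_t-c\partial_x)-(1-c^2)\partial_x^2$, integrate along characteristics, and use $\phi=\Phi_++\Phi_-$. This gives~\eqref{e:rep} with
\begin{align*}
A(x,t)&=\sum_\pm\Big(\tfrac12\vartheta(x-c_\pm t,0)+b_\pm(\rho_t-c_\pm\rho_x)(x,t)-b_\pm(\rho_t-c_\pm\rho_x)(x-c_\pm t,0)\Big),\\
B(x,t)&=-\sum_\pm b_\pm\big(1-c_\pm^2\big)\int_0^t\rho\big(x-c_\pm(t-s),s\big)\dd s.
\end{align*}
The bounds on $A$, $B$, and $W$ follow from~\eqref{e:old} and Minkowski's inequality.
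\end{proof}

\section{Local existence analysis}\label{s:local}

In \S\S\ref{s:local}--\ref{s:nonlin} we assume the hypotheses of Theorem~\ref{t:asymp} and set $n=8d$. Since $f(a^2)>0$, the velocity $c=-k/\omega\in\RR^d$ satisfies $|c|<1$. The density in the balance law~\eqref{e:energy} is $\omega$ times
\begin{align}\label{e:dens}
\tfrac12|z_t|^2+\tfrac12|\nabla z|^2+\Real\big(\bar z_t\,c\cdot\nabla z\big)+m\rho^2\simeq|U|^2.
\end{align}
Let $(x',t')$ be the \emph{rest frame}, obtained by the boost with velocity $c$. Then $t'=(t-c\cdot x)/\sqrt{1-|c|^2}$ and $u_*=a\re^{\ri\omega't'}$, with $(\omega')^2=f(a^2)$. To obtain data on the tilted hyperplane $\{t'=0\}$, we solve~\eqref{e:sys} in a wedge.

\begin{proposition}\label{p:wedge}
Fix $v\in(|c|,1)$. If $E_*$ is small enough, then~\eqref{e:sys} has a classical solution on $\cW=\{|t|\leq v\jb x\}$ with the data prescribed in Theorem~\ref{t:asymp}, and
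\begin{align}\label{e:wedge}
|\partial_{x,t}^\gamma z(x,t)|\lesssim E_*\jb x^{-\ell},\qquad (x,t)\in\cW,\quad|\gamma|\leq n+1.
\end{align}
\end{proposition}

\begin{proof}
Consider first any data for $(z,z_t)$ of small size $\epsilon$ in $H^{\ell+1}\times H^\ell$. The semilinear wave system~\eqref{e:sys} is locally well-posed in this space. Applying~\eqref{e:energy} and~\eqref{e:dens} to spatial derivatives, we get
\[
\norm{U(t)}_{H^\ell}\lesssim\epsilon+\Big|\int_0^t\norm{U(s)}_{H^\ell}^2\dd s\Big|
\]
as long as $\norm U_{H^\ell}\leq1$. So the solution exists for $|t|\leq1/(C\epsilon)$, with $\norm{U(t)}_{H^\ell}\lesssim\epsilon$. As $d\geq3$, we have $\norm\phi_{L^\infty}\lesssim\norm{\nabla\phi}_{H^\ell}$. Sobolev's inequality and~\eqref{e:sys} thus give $|\partial^\gamma_{x,t}z|\lesssim\epsilon$ for $|\gamma|\leq\ell-d=n+1$.

The actual data are $z(0)=\log(1+w_0/u_*(0))$ and $z_t(0)=(v_0-\ri\omega w_0)/u(0)$. Up to a constant, they obey the same weighted bounds as $w_0$ and $v_0$. For $L\geq1$, multiply them by a smooth cutoff which is $1$ where $\jb x\geq(1-v)L$ and $0$ where $\jb x\leq(1-v)L/2$. The new data have size $\epsilon\lesssim E_*L^{-\ell}$, so their solution exists for $|t|\leq2L$. If $(x,t)\in\cW$ and $L\leq\jb x\leq2L$, then the cutoff equals $1$ on the ball of radius $|t|$ about $x$. By finite speed of propagation, these solutions patch together to a solution on $\cW$ satisfying~\eqref{e:wedge}.
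\end{proof}

Let $Z^\alpha$ denote a product of $|\alpha|$ of the vector fields $\partial_i$ and $x_i\partial_j-x_j\partial_i$. The hyperplane $\{t'=0\}$ lies in $\cW$, and $\jb{x'}\simeq\jb x$ on it. Since $\ell-n=d+1$, estimate~\eqref{e:wedge} shows that the data in the rest frame satisfy
\begin{align}\label{e:eps}
\phi(0)\in L^2,\qquad\varepsilon:=\sum_{|\alpha|\leq n}\norm{Z^\alpha U(0)}_{L^1\cap L^2}\lesssim E_*.
\end{align}
Here, and until the end of \S\ref{s:nonlin}, we work in the rest frame and drop the primes. Thus $k=0$ and $\omega\neq0$. For $X=(X_1,X_2,X_3,X_4)$, define
\begin{align*}
\Lambda X&=\big(X_2,\ \Delta X_1-2mX_1+2\omega X_4,\ X_4,\ \Delta X_3-2\omega X_2\big),\\
\cU X&=(X_1,X_2,\nabla X_1,X_4,\nabla X_3),\qquad \cG X=(X_4+2\omega X_1,\nabla X_1,\nabla X_3).
\end{align*}
With $X=(\rho,\rho_t,\phi,\phi_t)$ we have $U=\cU X$, and~\eqref{e:sys} reads
\begin{align}\label{e:first}
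X_t=\Lambda X+(0,F_1,0,F_2).
\end{align}
In the Fourier variables $(\sqrt{s^2+2m}\,\hat X_1,\hat X_2,s\hat X_3,\hat X_4)$, where $s=|\xi|$, the operator $\Lambda$ acts as the skew-symmetric matrix
\begin{align}\label{e:matrix}
\begin{pmatrix}0&\sqrt{s^2+2m}&0&0\\-\sqrt{s^2+2m}&0&0&2\omega\\0&0&0&s\\0&-2\omega&-s&0\end{pmatrix}.
\end{align}
The length of this Fourier vector is comparable to $|\widehat{\cU X}|$. The fields $Z^\alpha$ commute with $\Lambda$. Moreover, the components of $Z^\alpha\cU X$, $|\alpha|\leq n$, and those of $\cU Z^\alpha X$, $|\alpha|\leq n$, are constant linear combinations of each other. The same holds for $\cG$.

Set $\norm A_{\cH^n}=\sum_{|\alpha|\leq n}\norm{Z^\alpha A}_{L^2}$. By the Leibniz rule and Sobolev's inequality, $\cH^n$ is an algebra, and it is stable under composition with smooth functions vanishing at $0$. By the usual contraction argument,~\eqref{e:first} therefore has a local solution with $U\in C_t\cH^n$ and $\phi\in C_tL^2$. It can be continued as long as $\norm{U(t)}_{\cH^n}$ stays bounded.

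\section{Dispersive estimates}\label{s:lin}

The eigenvalues $\ri\lambda$ of~\eqref{e:matrix} solve $(\lambda^2-s^2-2m)(\lambda^2-s^2)=4\omega^2\lambda^2$. They are $\pm\ri\lambda_+$ and $\pm\ri\lambda_-$, where $\lambda_\pm(s)>0$ for $s>0$ and
\[
\lambda_\pm^2=s^2+M\pm\sqrt{M^2+2bs^2},\qquad b=2\omega^2,\quad M=m+b.
\]
We first show that both branches are increasing and strictly convex.

\begin{lemma}\label{l:disp}
For $s>0$ we have $\lambda_+\simeq\jb s$ and $\lambda_-\simeq s$. Both $\lambda=\lambda_\pm$ satisfy
\[
\lambda'\simeq s/\lambda,\qquad\lambda''\simeq\lambda\jb s^{-4},\qquad|\lambda'''|\lesssim\lambda''/s,
\]
and $\lambda'''$ has finitely many zeros.
\end{lemma}

\begin{proof}
The first claim follows from the formula for $\lambda_+$ and from $\lambda_+^2\lambda_-^2=s^2(s^2+2m)$. Put $w=\pm\sqrt{M^2+2bs^2}$. Then $|w|\geq M>b$, $w'=2bs/w$, and $2b\lambda^2=(w+M)(w+b-m)$. Hence,
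\[
\lambda'=\frac s\lambda\Big(1+\frac bw\Big)\simeq\frac s\lambda,\qquad(\lambda')^2=\frac{(w-M)(w+b)^2}{(w+b-m)w^2}.
\]
Logarithmic differentiation of the last identity yields
\[
\lambda''=2b^2\lambda\,\frac{(b+2m)w+b^2-m^2}{w^3(w+b-m)^2}.
\]
The increasing affine functions $(b+2m)w+b^2-m^2$ and $w+b-m$ equal $M(2b+m)$ and $2b$ at $w=M$. They equal $-3mM$ and $-2m$ at $w=-M$. So, for $|w|\geq M$, both have the sign and the size of $w$. This gives $\lambda''\simeq\lambda\jb s^{-4}$. Each factor in the formula for $\lambda''$ has logarithmic derivative $O(1/s)$, which bounds $\lambda'''$. Finally, $\lambda'''$ is a nonzero analytic algebraic function.
\end{proof}

Let $P$ be a smooth radial Fourier multiplier with symbol $\chi$, equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. For $N\in2^{\mathbb Z}$, let $P_N$ have symbol $\chi(\xi/N)-\chi(2\xi/N)$. These operators commute with $Z^\alpha$. Define
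\[
\widetilde A(x)=\Big(\int_{SO(d)}|A(Ox)|^2\dd O\Big)^{1/2},\qquad\norm A_{\cL^p}=\norm{\widetilde A}_{L^p}.
\]
Then $L^p\subset\cL^p$ for $p\geq2$, and $\cL^p\subset L^p$ for $p\leq2$. If $|h|\leq h_*$ with $h_*$ radial, then $\widetilde{h*A}\leq h_**\widetilde A$ by Minkowski's inequality. So the inequalities of Young and Bernstein hold in the spaces $\cL^p$.

We use the following case of the spherically averaged Strichartz estimates of Guo, Hani, and Nakanishi, which extend those of Guo~\cite{Guo}.

\begin{proposition}[{\cite[Theorem~3.3]{GHN}}]\label{p:GHN}
Let $d\geq3$ and $p>\frac{4d-2}{2d-3}$ with $p\neq\frac{2d-2}{d-2}$. Let $N\in2^{\mathbb Z}$ and $\alpha,\beta\in\RR$ satisfy $N^\beta\leq N^\alpha$. Suppose that, on $[N/4,4N]$, the smooth function $\lambda$ obeys
\[
\lambda'\simeq N^{\alpha-1},\qquad\lambda''\simeq N^{\beta-2},\qquad|\lambda'''|\lesssim N^{\beta-3},
\]
and that $\lambda'''$ changes sign a bounded number of times there. Then
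\[
\norm{\re^{\pm\ri t\lambda(|\nabla|)}P_Nh}_{L^2(\RR,\cL^p)}\lesssim N^\theta\norm h_{L^2},\qquad\theta=\frac d2-\frac dp-\frac\alpha2+(\alpha-\beta)\max\Big\{0,\frac{d-1}p-\frac{d-2}2\Big\}.
\]
\end{proposition}

From now on we fix
\[
p=\tfrac{17}5,\qquad\sigma=\tfrac6p-\tfrac32=\tfrac9{34},\qquad\nu\in\big(\tfrac12,\tfrac{26}{51}\big).
\]
By Lemma~\ref{l:disp}, Proposition~\ref{p:GHN} applies with the following parameters:
\begin{align}\label{e:table}
\begin{array}{lll}
\lambda_-,\ N\leq1:&(\alpha,\beta)=(1,3),&\theta\geq-1/17,\\
\lambda_+,\ N\leq1:&(\alpha,\beta)=(2,2),&\theta\geq-13/34,\\
\lambda_\pm,\ N>1:&(\alpha,\beta)=(1,-1),&\theta\leq d.
\end{array}
\end{align}
The first two bounds are equalities when $d=3$. On a time interval $[0,T]$, we introduce
\begin{align*}
\norm A_{S(e)}&=\norm A_{L^\infty L^2}+\norm{\jb x^{-\nu}(1-P)A}_{L^2L^2}\\
&\qquad+\sup_{N\leq1}N^{-e}\norm{P_NA}_{L^2\cL^p}+\sup_{N>1}N^{-d}\norm{P_NA}_{L^2\cL^p},\\
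\norm A_Y&=\norm A_{L^1L^2}+\sup_{N\leq1}N^{-\sigma}\norm{P_NA}_{L^1L^2}.
\end{align*}
We write $S=S(-\frac2{17})$ and $G=S(\frac7{34})$. A superscript indicates vector fields, as in $\norm A_{S^n}=\sum_{|\alpha|\leq n}\norm{Z^\alpha A}_S$. Bernstein's inequality and the boundedness of convolutions with Schwartz functions on $\jb x^\nu L^2$ give
\begin{gather}
\norm A_S\leq\norm A_G\lesssim\norm A_{L^\infty L^2}+\norm A_{L^2L^2},\qquad\norm{PA}_G\lesssim\norm A_G,\label{e:emb}\\
\norm{PA}_S+\norm{(1-P)A}_G+\norm{\partial_x^\gamma PA}_G\lesssim\norm A_S\qquad(\gamma\neq0).\label{e:good}
\end{gather}
The same bounds hold with vector fields. The stronger norm $G$ is controlled for those components which the long massive waves do not excite.

\begin{lemma}\label{l:lin}
If $X_t=\Lambda X+H$ on $[0,T]$, then
\[
\norm{\cU X}_{S^n}+\norm{\cG X}_{G^n}\lesssim\sum_{|\alpha|\leq n}\norm{Z^\alpha\cU X(0)}_{L^1\cap L^2}+\norm{\cU H}_{Y^n}.
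\]
\end{lemma}

\begin{proof}
By the commutation properties noted in \S\ref{s:local}, it suffices to argue without vector fields. Let $H=0$ first. The spectral projections of~\eqref{e:matrix} are orthogonal. So $X$ is a sum of four solutions $X^j(t)=\re^{\pm\ri t\lambda(|\nabla|)}X^j(0)$, with $\lambda\in\{\lambda_+,\lambda_-\}$ and $|\widehat{\cU X^j}|\lesssim|\widehat{\cU X}(0)|$. This bounds the $L^\infty L^2$-norms. Free solutions satisfy
\[
\partial_t\cG X=(\nabla\cdot\nabla X_3,\nabla X_2,\nabla X_4).
\]
On the branch $\lambda_+\gtrsim1$, we therefore have $|\widehat{\cG X^j}|\lesssim|\xi|\,|\widehat{\cU X^j}|$. For $N\leq1$, we infer from~\eqref{e:table} that
\[
\norm{P_N\cU X}_{L^2\cL^p}\lesssim N^{-\frac{13}{34}}\norm{P_N\cU X(0)}_{L^2},\qquad\norm{P_N\cG X}_{L^2\cL^p}\lesssim N^{-\frac1{17}}\norm{P_N\cU X(0)}_{L^2}.
\]
For $N>1$ both bounds hold with the factor $N^d$. These are the required bounds, because $\norm{P_Nh}_{L^2}\lesssim N^\sigma\norm h_{L^1}$ for $N\leq1$, while $\sigma-\frac{13}{34}=-\frac2{17}$ and $\sigma-\frac1{17}=\frac7{34}$.

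For the weighted norm, put $h_s(x)=\int_{|\xi|=s}\re^{\ri x\cdot\xi}\hat h(\xi)\dd S(\xi)$. As $\nu>\frac12$, the trace estimate of Agmon and H\"ormander~\cite{AH} gives $\norm{\jb x^{-\nu}h_s}_{L^2}\lesssim\norm{\hat h}_{L^2(|\xi|=s)}$, uniformly in $s$. If $\hat h$ is supported in $|\xi|\geq1$, where $\lambda'\simeq1$, then Plancherel's theorem in $t$ yields
\[
\norm{\jb x^{-\nu}\re^{\pm\ri t\lambda(|\nabla|)}h}_{L^2L^2}^2\lesssim\int_1^\infty\norm{\jb x^{-\nu}h_s}_{L^2}^2\frac{\mathrm ds}{\lambda'(s)}\lesssim\norm h_{L^2}^2.
\]
For $H\neq0$, we apply each of these free estimates to Duhamel's formula and use Minkowski's inequality, before taking the supremum over $N$.
\end{proof}

\section{Nonlinear estimates}\label{s:nonlin}

For $p_1\in[p,\infty]$ and $N\leq64$, Bernstein's inequality gives
\begin{align}\label{e:low}
\norm{P_NA}_{L^2\cL^{p_1}}\lesssim N^{\frac{13}{17}-\frac3{p_1}}\norm A_S,\qquad\norm{P_NA}_{L^2\cL^{p_1}}\lesssim N^{\frac{37}{34}-\frac3{p_1}}\norm A_G.
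\end{align}
For $N>1$, spending $3d$ derivatives, we obtain
\begin{align}\label{e:high}
\norm{P_NA}_{L^2\cL^{p_1}}\lesssim N^{\frac dp+d-3d}\norm A_{S^{3d}}\leq N^{-d-1}\norm A_{S^{3d}}.
\end{align}
We also need the inequalities
\begin{align}\label{e:sob}
\norm{AB}_{\cL^{p_1/2}}\lesssim\norm A_{\cL^{p_1}}\sum_{|\gamma|\leq d}\norm{Z^\gamma B}_{\cL^{p_1}},\qquad\norm{\jb x^{2/p_1}B}_{L^\infty}\lesssim\sum_{|\gamma|\leq d}\norm{Z^\gamma B}_{\cL^{p_1}}.
\end{align}
The first follows from Sobolev's inequality on $\mathbb S^{d-1}$ and H\"older's inequality in the radius. The second follows from Sobolev's inequality on the unit ball and on the cylinders $[s,s+1]\times\mathbb S^{d-1}$, $s\geq1$, where the volume element supplies the factor $s^{-(d-1)/p_1}$.

\begin{lemma}\label{l:prod}
We have
\begin{align}
\norm{AB}_{L^1\cH^n}+\norm{AB}_{G^n}&\lesssim\norm A_{S^n}\norm B_{S^n},\label{e:prod1}\\
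\norm{AB}_{Y^n}&\lesssim\norm A_{S^n}\norm B_{G^n}.\label{e:prod2}
\end{align}
\end{lemma}

\begin{proof}
Normalize the norms on the right to be $1$. By the Leibniz rule, we must estimate $A'B'$, where $A'=Z^\alpha A$, $B'=Z^\beta B$, and $|\alpha|+|\beta|\leq n$. One factor carries at most $n/2=4d$ vector fields. It can absorb the $d+3d$ further fields required by~\eqref{e:sob} and~\eqref{e:high}.

For~\eqref{e:prod1} we may assume that this factor is $B'$. The exponent $\frac{13}{17}-\frac3{p_1}$ is positive for $p_1=4$ and for $p_1=2/\nu$. Summing~\eqref{e:low} and~\eqref{e:high} over $N$, we get
\[
\norm{PA'}_{L^2\cL^4}+\sum_{|\gamma|\leq d}\big(\norm{Z^\gamma B'}_{L^2\cL^4}+\norm{Z^\gamma B'}_{L^2\cL^{2/\nu}}\big)\lesssim1.
\]
Hence,~\eqref{e:sob} gives
\[
\norm{A'B'}_{L^1L^2}\leq\norm{(PA')B'}_{L^1L^2}+\norm{\jb x^{-\nu}(1-P)A'}_{L^2L^2}\norm{\jb x^\nu B'}_{L^2L^\infty}\lesssim1.
\]
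As $\cH^n$ is an algebra, $AB$ is also bounded in $L^\infty\cH^n$, and thus in $L^2\cH^n$. Now~\eqref{e:emb} completes the proof of~\eqref{e:prod1}.

For~\eqref{e:prod2}, it remains to show $\norm{P_K(A'B')}_{L^1L^2}\lesssim K^\sigma$ for dyadic $K\leq1$. The term $P_K(P_NA'\,P_{N'}B')$ vanishes unless $N\leq8\max\{K,N'\}$ and $N'\leq8\max\{K,N\}$. We apply the first inequality in~\eqref{e:sob}, always placing the extra fields on the factor of lower order.

If $N\leq8K$, then $N'\leq64K$. By~\eqref{e:low} with $p_1=4$, these terms contribute at most a multiple of
\[
\sum_{N\leq8K}\ \sum_{N'\leq64K}N^{\frac1{68}}(N')^{\frac{23}{68}}\lesssim K^{\frac{12}{34}}\leq K^\sigma.
\]
For $N>8K$ we take $p_1=p$. Since $p/2<2$ and $d\geq3$, Bernstein's inequality gives $\norm{P_Kh}_{L^2}\lesssim K^\sigma\norm h_{\cL^{p/2}}$. The terms with $8K<N\leq8$ thus contribute at most a multiple of
\[
K^\sigma\sum_{N\leq8}\ \sum_{N'\leq8N}N^{-\frac2{17}}(N')^{\frac7{34}}\lesssim K^\sigma\sum_{N\leq8}N^{\frac3{34}}\lesssim K^\sigma.
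\]
If $N>8$, then $N/8\leq N'\leq8N$. Using~\eqref{e:high} for the factor of lower order, we bound the sum of these terms by a multiple of $K^\sigma\sum_{N>8}N^dN^{-d-1}\lesssim K^\sigma$.
\end{proof}

Estimate~\eqref{e:prod2} requires one factor in $G^n$. The products without such a factor are removed by a normal form in the next proof.

\begin{proposition}\label{p:global}
If $\varepsilon$ in~\eqref{e:eps} is small enough, then the solution of~\eqref{e:first} exists for all $t\in\RR$, and
\[
\norm U_{L^\infty\cH^n}+\norm{(F_1,F_2)}_{L^1L^2}+\norm z_{W^{2,\infty}(\RR^{d+1})}+\norm z_{L^8(\RR^{d+1})}\lesssim\varepsilon.
\]
\end{proposition}

\begin{proof}
By the symmetry $z(x,t)\mapsto\bar z(x,-t)$, it suffices to consider $t\geq0$. Suppose that the solution exists on $[0,T]$ and that
\[
\eta=\eta(T):=\norm U_{S^n}+\norm{\cG X}_{G^n}\leq1.
\]
We claim that $\eta\lesssim\varepsilon+\eta^2$.

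We begin with the nonlinearity. Write $g(\rho)=g_2\rho^2+\rho^3g_3(\rho)$ with $g_3$ smooth. Multiplication by a fixed smooth function of $\rho(t)$ is bounded on $\cH^n$, uniformly in $t$. So~\eqref{e:prod1} and~\eqref{e:emb} imply
\begin{align}\label{e:F}
\norm{(F_1,F_2)}_{L^1\cH^n}+\norm{(F_1,F_2)}_{G^n}+\norm{\rho^2g_3(\rho)}_{G^n}\lesssim\eta^2.
\end{align}
In particular, $\norm{\rho^3g_3(\rho)}_{Y^n}\lesssim\eta^3$ by~\eqref{e:prod2}. Set $r=P\rho$ and $\mu^2=2m+4\omega^2$. By~\eqref{e:good} and the definition of $\cG$,
\[
\norm{U-(r,r_t,0,-2\omega r,0)}_{G^n}\lesssim\eta,\qquad\norm{(r,r_t)}_{S^n}\lesssim\eta.
\]
Introduce
\[
J_0=r_t^2+\mu^2r^2,\qquad J_1=r_t^2-\mu^2r^2,\qquad J_2=rr_t,
\]
and choose $h_0,h_1\in\RR$ with $(4\omega^2-g_2)r^2-r_t^2=h_0J_0+h_1J_1$. Then~\eqref{e:prod2} yields
\begin{align}\label{e:bad}
\norm{F_1-h_0J_0-h_1J_1}_{Y^n}+\norm{F_2-4\omega J_2}_{Y^n}\lesssim\eta^2.
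\end{align}

Next, we eliminate $J_0$, $J_1$, and $J_2$. By~\eqref{e:sys},
\[
\Xi:=r_{tt}+\mu^2r=P\big(\Delta\rho+2\omega(\phi_t+2\omega\rho)+F_1\big).
\]
Thus $\norm{(\Xi,\nabla\Xi)}_{G^n}\lesssim\eta$ by~\eqref{e:emb},~\eqref{e:good}, and~\eqref{e:F}. Moreover,
\begin{align}\label{e:J}
\partial_tJ_0=2r_t\Xi,\qquad\partial_tJ_1=-4\mu^2J_2+2r_t\Xi,\qquad\partial_tJ_2=J_1+r\Xi.
\end{align}
Call a function \emph{negligible} if it is a fixed linear combination of $r\Xi$, $r_t\Xi$, $\Delta J_0$, $\Delta J_1$, and $\Delta J_2$. Such a function and its gradient are sums of products of two factors, of size $O(\eta)$ in $S^n$ and in $G^n$, respectively. Indeed, spatial derivatives of $r$ and $r_t$ lie in $G^n$ by~\eqref{e:good}. So negligible functions and their gradients are $O(\eta^2)$ in $Y^n$. For constants $y_0,y_1,y_2$, put
\[
X^\flat=\big(y_0J_0+y_1J_1,\ -4\mu^2y_1J_2,\ y_2J_2,\ y_2J_1\big).
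\]
By~\eqref{e:J}, the vector $X_t^\flat-\Lambda X^\flat$ equals, up to negligible entries,
\[
\Big(0,\ 2my_0J_0+\big((2m-4\mu^2)y_1-2\omega y_2\big)J_1,\ 0,\ -4\mu^2(2\omega y_1+y_2)J_2\Big).
\]
We choose the constants such that
\[
2my_0=h_0,\qquad(2m-4\mu^2)y_1-2\omega y_2=h_1,\qquad2\omega y_1+y_2=-\omega/\mu^2.
\]
This is possible, because $m>0$ and the last two equations have determinant $-3\mu^2$. In view of~\eqref{e:bad}, we arrive at
\[
(\partial_t-\Lambda)(X-X^\flat)=H,\qquad\norm{\cU H}_{Y^n}\lesssim\eta^2.
\]
By~\eqref{e:prod1} we have $\norm{\cU X^\flat}_{G^n}\lesssim\eta^2$, and hence also $\norm{\cG X^\flat}_{G^n}\lesssim\eta^2$. The Cauchy-Schwarz inequality and the algebra property give $\norm{Z^\alpha\cU X^\flat(0)}_{L^1\cap L^2}\lesssim\varepsilon^2$ for $|\alpha|\leq n$. Lemma~\ref{l:lin}, applied to $X-X^\flat$, now proves the claim.

By Bernstein's inequality, the time-integrated parts of the $G^n$-norm over an interval $I$ are bounded by $C|I|^{1/2}$ times the $L^\infty\cH^n$-norm. So $\eta(T)$ is finite and continuous in $T$, and $\eta(0)\lesssim\varepsilon$. For small $\varepsilon$, the claim therefore gives $\eta(T)\lesssim\varepsilon$ on the whole interval of existence. Hence, the solution is global, and~\eqref{e:F} bounds $F_1$ and $F_2$.

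It remains to estimate $z$. Since $d\geq3$, Sobolev's inequality gives $\norm{z(t)}_{L^6\cap L^\infty}\lesssim\norm{U(t)}_{H^n}\lesssim\varepsilon$. With~\eqref{e:sys}, it also bounds the first and second space-time derivatives of $z$. Recall that $\nabla\phi$ is part of $\cG X$. So~\eqref{e:low}--\eqref{e:sob} with $p_1=\infty$ yield
\[
\norm z_{L^2L^\infty}\lesssim\sum_N\big(\norm{P_N\rho}_{L^2L^\infty}+N^{-1}\norm{P_N\nabla\phi}_{L^2L^\infty}\big)\lesssim\varepsilon\sum_N\min\big\{N^{\frac3{34}},N^{-1}\big\}\lesssim\varepsilon.
\]
We conclude that $\norm z_{L^8(\RR^{d+1})}^8\leq\norm z_{L^2L^\infty}^2\norm z_{L^\infty L^6}^6\lesssim\varepsilon^8$.
\end{proof}

\section{Proof of the main results}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:phase}]
Fix $\zeta\in C_c^\infty(\RR)$ with $\int\zeta=1$ and set $\zeta_L=L^{-1}\zeta(\cdot/L)$. By Lemma~\ref{l:rep}, we have $R=R_1+R_2$ with
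\[
R_1=\zeta_L*W,\qquad R_2=(R-\zeta_L*R)+\zeta_L*A+\zeta_L''*B.
\]
For $L\geq(1+t)^{1/3}$, the same lemma and $\norm{R-\zeta_L*R}_{L^2}\lesssim L\norm{R_x}_{L^2}$ give
\begin{align}\label{e:split}
\norm{R_1}_{L^1}+L^{\frac12}\norm{R_1}_{L^2}\lesssim E_0^2t,\qquad\norm{R_2}_{L^2}\lesssim E_0\big(L+1+tL^{-2}\big)\lesssim E_0L.
\end{align}
Take $L=\tau(t)$. Then $E_0t\leq L^{3/2}$, which proves the first bound in~\eqref{e:phase}. The second follows from $\norm R_{L^\infty}^2\leq\norm R_{L^2}\norm{R_x}_{L^2}$. Next, with $\chi_\pm=\frac12(\theta_\infty'\mp q_0/\varsigma)\in L^2$, we have
\begin{align}\label{e:chi}
\Theta_x(x,t)=\sum_\pm\chi_\pm(x-c_\pm t),\qquad\Theta(x,t)-\theta_\infty(x)=-\sum_\pm c_\pm\int_0^t\chi_\pm(x-c_\pm s)\dd s.
\end{align}
The last expression is $o(t)$ in $L^2$, by Plancherel's theorem and dominated convergence. Hence, so is $\vartheta=\Theta-\theta_\infty+R$.

Now let $\theta_\infty=0$ and $E_1<\infty$. Then $\norm{q_0}_{L^1}\lesssim E_1$ and $\Theta(t)=\frac1{2\varsigma}q_0*\mathbf 1_{I_t}$. So $\norm{\Theta(t)}_{L^2}\lesssim E_1\sqrt t$, and~\eqref{e:phase} yields the second bound in~\eqref{e:L1}. For the remaining claims we use~\eqref{e:split} with $L=(1+t)^{1/3}$. The first bound in~\eqref{e:L1} follows from
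\[
\norm{u-u_*}_{H^1}\lesssim\norm U_{L^2}+\norm{\re^{\ri\vartheta}-1}_{L^2},\qquad|\re^{\ri\vartheta}-1|\leq|\Theta|+|R_2|+\sqrt{2|R_1|}.
\]
By Minkowski's inequality and dominated convergence,
\[
\norm{\Theta(t)-\vartheta_*\mathbf 1_{I_t}}_{L^2}\lesssim\int_\RR|q_0(y)|\min\{|y|,t\}^{\frac12}\dd y=o\big(\sqrt t\big).
\]
Thus, $\vartheta-\vartheta_*\mathbf 1_{I_t}$ is the sum of $R_1$ and a function which is $o(\sqrt t)$ in $L^2$. Chebyshev's inequality, applied to each summand, gives~\eqref{e:plateau}.

Finally, suppose that $0<|\vartheta_*|\leq1$ and that $|\vartheta_*|/E_0^2$ exceeds a sufficiently large constant. For large $t$, estimate~\eqref{e:plateau} shows that $|\vartheta-\vartheta_*|\leq|\vartheta_*|/2$ on at least half of $I_t$. There we have $|\vartheta|\geq|\re^{\ri\vartheta}-1|\gtrsim|\vartheta_*|$. Since $\norm{u-u_*\re^{\ri\vartheta}}_{L^2}\lesssim E_0$, both lower bounds follow.
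\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:asymp}]
We restore the primes on the rest-frame coordinates. Proposition~\ref{p:wedge} provides data on $\{t'=0\}$ which satisfy~\eqref{e:eps}, and Proposition~\ref{p:global} provides a global solution $z$ with these data. The region between $\{t=0\}$ and $\{t'=0\}$ lies in $\cW$. Along with each of its points, it contains the light cone from that point to $\{t'=0\}$. Classical solutions are unique in light cones, so $z$ agrees in this region with the solution from Proposition~\ref{p:wedge}. Hence, $u=u_*\re^z$ is the unique classical solution with the prescribed data at $t=0$.

The bound on $z$ in $L^8\cap W^{2,\infty}(\RR^{d+1})$ is preserved by the boost, up to a constant. It yields the stated bounds on $u-u_*=u_*(\re^z-1)$. A Lipschitz function in $L^8(\RR^{d+1})$ tends to zero as $|(x,t)|\to\infty$. As the second derivatives of $z$ are bounded, its first derivatives tend to zero as well. This proves asymptotic stability.

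It remains to transfer the energy estimates to the original frame. Consider a solution of the linearized system with smooth, compactly supported data on $\{t'=s\}$. By~\eqref{e:energy} and the divergence theorem, its energy fluxes through $\{t'=s\}$ and $\{t=T\}$ are equal. So~\eqref{e:dens}, used in both frames, gives
\begin{align}\label{e:flux}
\norm U_{L^2(\{t=T\})}\simeq\norm U_{L^2(\{t'=s\})},
\end{align}
uniformly in $s$ and $T$. By density, this extends to all free solutions of finite energy.

Put $F=F_1+\ri F_2$. Let $z^{\rm in}$ be the free solution with the same data as $z$ on $\{t'=0\}$, and let $z^s$ be the free solution with $(z^s,\partial_{t'}z^s)=(0,F)$ on $\{t'=s\}$. Since $F\in L^1_{t'}L^2_{x'}$, the formula $z^+=z^{\rm in}+\int_0^\infty z^s\dd s$ defines a free solution of finite energy. By~\eqref{e:flux}, it satisfies $\norm{U^+}_{L^2(\{t=T\})}\lesssim E_*$. Duhamel's formula reads
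\[
U-U^+=-\int_\RR\mathbf 1_{\{t'<s\}}U^s\dd s.
\]
By finite speed of propagation, the values of $U^s$ on $\{t=T,\,t'<s\}$ depend only on the restriction of $F$ to $\{t\geq T\}$. Thus,~\eqref{e:flux} and Minkowski's inequality imply
\[
\norm{U-U^+}_{L^2(\{t=T\})}\lesssim\norm{\mathbf 1_{\{t\geq T\}}F}_{L^1_{t'}L^2_{x'}}.
\]
The right-hand side is $O(E_*)$ for all $T\in\RR$. It tends to zero as $T\to\infty$ by dominated convergence. This proves the bound on $U$ and the scattering statement.
\end{proof}

\section{Sharpness analysis}\label{s:sharp}

We return to $d=1$. The idea for the exponent $2/3$ is that a sound wave of fixed energy and wavelength $L$ feels the nonlinearity after a time of order $L^{3/2}$.

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
For (i), take $\theta_\infty=w_0=0$ and $v_0=\ri\epsilon a\re^{\ri kx}\jb x^{-1/2-\gamma}$ with $\epsilon>0$ small. Then $q_0=\epsilon\jb x^{-1/2-\gamma}$. For $x\in I_t$, the interval of integration in~\eqref{e:Theta} contains $0$ and has length $(c_+-c_-)t$. So $\Theta\gtrsim\epsilon t^{1/2-\gamma}$ on $I_t$ for $t\geq1$. Since $\frac12-\gamma>\frac13$, the second bound in~\eqref{e:phase} shows that the same holds for $\vartheta$ when $t$ is large. This proves (i).

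We turn to (ii). As $(k,\omega)\neq(0,0)$ and $c_+\neq c_-$, at least one of $\kappa_\pm$ is nonzero. After reflecting $x$ if necessary, we may assume $\kappa:=\kappa_+\neq0$. Write $c=c_+$ and $\mathbf e=(-\kappa/m,0,0,-c,1)$. Let $\cQ_\pm(U)$ be the quadratic part of $\cN_\pm$. From~\eqref{e:N} and $1-c^2=2\kappa^2/m$ we compute
\[
\Gamma:=\cQ_+(\mathbf e)=-\frac1{2\varsigma}\Big(-\frac{2\kappa^3}{m^2}-\frac{g_2\kappa^3}{m^3}+\frac{2\kappa^3}{m^2}-\frac{4\kappa^3}{m^2}\Big)=\frac{\kappa^3\big(3m+a^4f''(a^2)\big)}{\varsigma m^3}\neq0.
\]
Fix a nonzero $h\in C_c^\infty(\RR,\RR)$ and a small $\epsilon>0$. For $L\geq1$, set $T=L^{3/2}$ and prescribe
\[
\phi(0)=\theta_\infty=\epsilon L^{\frac12}h(\cdot/L),\qquad\rho(0)=-\frac\kappa m\theta_\infty',\qquad\rho_t(0)=0,\qquad\phi_t(0)=-c\theta_\infty'.
\]
These data have the form~\eqref{e:IC} with $E_0\lesssim\epsilon$, uniformly in $L$. So $E_0\leq\delta'$ for small $\epsilon$. If (ii) fails, then $\sup_{t\leq T}\norm{R(t)}_{L^2}=o(L)$ along a sequence $L\to\infty$. All limits below are taken along this sequence. For $y\in\RR$ and $s\in[0,1]$, define
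\[
(U_L,R_L,\cN_{\pm,L})(y,s)=\big(L^{\frac12}U,\,L^{-\frac12}R,\,L\,\cN_\pm\big)(Ly+cTs,Ts),\qquad U_\infty=\epsilon h'(y)\,\mathbf e.
\]
Then $\norm{U_L(s)}_{L^2}\lesssim\epsilon$, $\sup_s\norm{R_L(s)}_{L^2}\to0$, and $U_L(0)\to U_\infty$ in $L^2$.

We first show that $U_L\rightharpoonup U_\infty$ in $L^2(\RR\times(0,1))$. Let $V=(V_1,\dots,V_5)$ be a weak limit point. By~\eqref{e:alg}, we have $L^{1/2}q_0(L\,\cdot)\to-\varsigma\epsilon h'$ in $L^2$. So~\eqref{e:chi} and $\phi_x=\Theta_x+R_x$ give $V_5=\epsilon h'$. In the new variables, $\partial_x=L^{-1}\partial_y$ and $\partial_t=L^{-3/2}\partial_s-cL^{-1}\partial_y$. Hence $V_2=V_3=0$. The identity $\partial_t\phi_x=\partial_x\phi_t$ gives $\partial_y(V_4+cV_5)=0$, so that $V_4=-cV_5$. The rescaled function $L^{1/2}F_1$ is $O(L^{-1/2})$ in $L^1$. Thus, the first equation in~\eqref{e:sys} gives $mV_1=\omega V_4-kV_5=-\kappa V_5$. Therefore, $V=U_\infty$.

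Next, we use the energy of~\cite[\S4]{BGR}. For $c_0\in(-1,1)$, it is the conserved quantity
\[
\int_\RR\Big(\re^{2\rho}\big(|z_t+c_0z_x|^2+(1-c_0^2)|z_x|^2\big)+\int_1^{\re^{2\rho}}\!\big(f(a^2s)-f(a^2)\big)\dd s+2(k+c_0\omega)\big(\re^{2\rho}-1\big)\phi_x\Big)\dd x.
\]
Its density is $\cQ_0(U)+O(|\rho||U|^2)$ for a quadratic form $\cQ_0$. We choose $c_0\in(c_-,c_+)$. Then $m(1-c_0^2)>2(k+c_0\omega)^2$, which makes $\cQ_0$ positive definite. Since $\norm\rho_{L^\infty}\lesssim\epsilon$, we have $\int\cQ_0(U_L(s))\dd y=\int\cQ_0(U_L(0))\dd y+O(\epsilon^3)$. Expanding $\cQ_0(U_L-U_\infty)$ and using the weak convergence, we obtain
\[
\limsup_L\norm{U_L-U_\infty}_{L^2(\RR\times(0,1))}^2\lesssim\epsilon^3.
\]
Because $|\cN_\pm-\cQ_\pm(U)|\leq o(1)|U|^2$ as $\rho\to0$, it follows that
\begin{align}\label{e:conv}
\limsup_L\norm{\cN_{\pm,L}-\cQ_\pm(U_\infty)}_{L^1(\RR\times(0,1))}=o(\epsilon^2)\qquad\text{as }\epsilon\to0.
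\end{align}

Finally, take $\zeta\in C_c^\infty(\RR)$ with $\zeta=1$ on the support of $h$. We rescale~\eqref{e:rep} at $t=T$ and test it against $\zeta$. The terms $A$ and $\partial_x^2B$ contribute $O(L^{-1})$ and $O(TL^{-3})$. Hence,
\[
\int_\RR R_L(y,1)\zeta(y)\dd y=\sum_\pm\int_0^1\!\int_\RR\cN_{\pm,L}(y,s)\,\zeta\big(y-(c-c_\pm)L^{\frac12}(1-s)\big)\dd y\dd s+O\big(L^{-1}\big).
\]
The left-hand side tends to zero. On the right, we use~\eqref{e:conv} to replace $\cN_{\pm,L}$ by $\cQ_\pm(U_\infty)$. The term with the minus sign then tends to zero, since $c\neq c_-$. The term with the plus sign equals $\Gamma\epsilon^2\norm{h'}_{L^2}^2$. We arrive at $\Gamma\epsilon^2\norm{h'}_{L^2}^2=o(\epsilon^2)$, which is a contradiction if $\epsilon$ was chosen small enough.
\end{proof}

\end{document}
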